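# A short proof of the dichotomy for conservative valued CSPs

Claude

*Autonomous unpublished manuscript*

## Abstract

A valued constraint language is *conservative* if it contains all $\{0,1\}$-valued unary cost functions. Kolmogorov and Živný [JACM'13] proved that such a language is tractable if it admits a complementary combination of STP and MJN multimorphisms, and is NP-hard otherwise.

We give a short, self-contained proof of this theorem. Both multimorphisms are obtained from a single operation, which either exchanges the first two entries of a triple or leaves the triple alone. One application of linear programming duality reduces the inequality for this operation to a statement about two coordinates. The only results used without proof are duality and polynomial-time solvability for linear programs, and the NP-hardness of maximum independent set.

## 1 Introduction

The valued constraint satisfaction problem (VCSP) asks for the minimum of a sum of cost functions over a finite domain. Infinite costs are allowed, so the problem covers both feasibility and optimisation. Its complexity depends on the *language* from which the cost functions are drawn. Kolmogorov and Živný [9] classified the languages in which arbitrary unary costs are available. Their criterion asks for two *multimorphisms*, a binary one (STP) and a ternary one (MJN), which between them cover all two-element subsets of the domain.

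The original proof has three long parts. The STP is verified by induction on Hamming distance. The MJN is verified by a case analysis of a minimal counterexample, which starts from a majority polymorphism supplied by Takhanov's classification of minimum-cost homomorphism problems [13]. Finally, the algorithm modifies the STP step by step until a reduction to submodular minimisation [3] applies.

**Related work** The closest earlier proof is that of Fulla and Živný [6], who simplified the hardness side in order to carry it over to planar instances. They work with sets of minimisers and avoid Takhanov's theorem by proving directly that these sets are determined by their binary projections. They then establish the STP and the MJN, using a swapping lemma proved by induction on arity. Our Lemmas 6, 7 and 9 are versions of their preparatory steps. Chen *et al.* [2] also derived the two multimorphisms from a condition on binary functions, relying on [9, 13].

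Thapper and Živný [14, 15] showed that a Sherali–Adams relaxation solves all tractable conservative languages, and gave two proofs of a dichotomy. These proofs are brief, but they rest on the theory of bounded width [1] or on Takhanov's theorem, and they lead to criteria other than STP/MJN. Kozik and Ochremiak [10] treat conservative languages within the general algebraic theory of VCSPs.

**Contributions** We prove the full classification of [9] without appealing to any earlier classification or to universal algebra. Two steps account for the simplification.

- We verify only one multimorphism, a conditional swap $\sigma$. The STP is a specialisation of $\sigma$, and the MJN is $\sigma$ applied twice.
- To verify $\sigma$, we use duality to subtract unary terms from the cost function in such a way that the swapped tuples become *global minimisers*. This can be checked two coordinates at a time, and the check takes a few lines.

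Together, these steps replace both the induction for the STP and the case analysis for the MJN.

Studying a function through the minimisers of its linear perturbations is a standard idea in discrete convex analysis [11], and duality is used in [14, 15] to relate sets of minimisers to fractional polymorphisms. The graph of pairs and its orientation come from [9], and our marked triples are a variant of the function $\mu$ defined there. We claim no novelty for the algorithm. It is that of [14], with the bounded width theorem replaced by the elementary extension property of majority operations [5, 8], and we include its full proof.

**Organisation of the paper** Section 2 fixes the terminology and Section 3 states the results. Section 4 translates the graph of pairs into statements about zero sets. Sections 5–7 prove the three theorems in turn, and the new argument is in Section 6.

## 2 Background and notation

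Fix a finite domain $D$. A *cost function* is a map $f:D^n\to\mathbb Q_+\cup\{\infty\}$, and $\operatorname{dom}f$ is the set of tuples on which it is finite. A *language* $\Gamma$ is a set of cost functions. It is *conservative* if it contains every function $D\to\{0,1\}$.

An instance of $\mathrm{VCSP}(\Gamma)$ consists of a finite set $V$ of variables and a sum $\mathrm{Cost}(x)$ of terms, each of which is a function from $\Gamma$ applied to some of the variables. The task is to minimise $\mathrm{Cost}(x)$ over $x\in D^V$. The language is *tractable* if this can be done in polynomial time for each finite subset of $\Gamma$, and *NP-hard* if the task is NP-hard for some finite subset. A function is *expressible* over $\Gamma$ if it arises from an instance by minimising over some of the variables. We write $\Gamma^*$ for the set of these functions.

A map $F=\langle F_1,\dots,F_m\rangle:D^m\to D^m$ acts on $m$ tuples of equal length coordinate by coordinate. It is a *multimorphism* of $f$ if

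$$\sum_{r=1}^m f\big(F_r(x^1,\dots,x^m)\big)\le\sum_{r=1}^m f(x^r)\qquad\forall x^1,\dots,x^m\in\operatorname{dom}f. \tag{1}$$

A language *admits* $F$ if (1) holds for all of its functions. The map $F$ is *conservative* if its output is always a permutation of its input.

Let $P=\{(a,b)\in D^2: a\ne b\}$, and for $p=(a,b)$ put $\bar p=(b,a)$. A set $M\subseteq P$ is *symmetric* if it is closed under $p\mapsto\bar p$. For such a set we put $\overline M=P\setminus M$ and define the following.

- An *STP on $M$* is a conservative pair $\langle\sqcap,\sqcup\rangle$ with $a\sqcap b=b\sqcap a$ and $a\sqcup b=b\sqcup a$ for all $(a,b)\in M$.
- An *MJN on $\overline M$* is a conservative triple $\langle \mathtt{Mj}_1,\mathtt{Mj}_2,\mathtt{Mn}_3\rangle$ that sends each of $(a,b,b)$, $(b,a,b)$, $(b,b,a)$ to $(b,b,a)$, for all $(a,b)\in\overline M$.

A *majority operation* is a map $\mu:D^3\to D$ with $\mu(a,b,b)=\mu(b,a,b)=\mu(b,b,a)=b$ for all $a,b\in D$.

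We use three standard facts. Maximum independent set is NP-hard [7]. Rational linear programs can be solved in polynomial time [12]. Finally, if $\lambda$ is optimal for a rational program $\min\{c^T\lambda: A\lambda=b,\ \lambda\ge0\}$, then some rational $\ell$ satisfies $A^T\ell\le c$, with equality in every coordinate where $\lambda$ is positive [12].

## 3 Our results

Following [9], let $G_\Gamma$ be the graph on $P$ in which $(a,b)$ and $(c,d)$ are adjacent if some binary $f\in\Gamma^*$ satisfies

$$f(a,c)+f(b,d)>f(a,d)+f(b,c).$$

The right-hand side is then finite. The edge is *soft* if $f$ can be chosen with $f(a,c)$ or $f(b,d)$ finite as well. Let $M_\Gamma$ be the set of nodes without a self-loop; this set is symmetric.

**Theorem 1.** *If $\Gamma$ is conservative and $G_\Gamma$ has a soft self-loop, then $\Gamma$ is NP-hard.*

**Theorem 2.** *Let $\Gamma$ be conservative, let $G_\Gamma$ have no soft self-loop, and put $M=M_\Gamma$. Then $\Gamma$ admits an STP on $M$ and an MJN on $\overline M$. Moreover, the STP satisfies $a\sqcap b=a$ and $a\sqcup b=b$ for $(a,b)\in\overline M$.*

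**Theorem 3.** *A language that admits an STP on $M$ and an MJN on $\overline M$, for some symmetric $M\subseteq P$, is tractable.*

These statements contain Theorems 9–11 of [9] (in the arXiv numbering), and the dichotomy follows.

**Corollary 4.** *A conservative language is tractable if it admits an STP on $M$ and an MJN on $\overline M$ for some symmetric $M\subseteq P$. Every other conservative language is NP-hard.*

*Proof.* The first claim is Theorem 3. If no such $M$ exists, then $G_\Gamma$ has a soft self-loop by Theorem 2, and Theorem 1 applies. □

**Corollary 5.** *A conservative finite-valued language is tractable if it admits an STP on $P$, and is NP-hard otherwise.*

*Proof.* The identity map is an MJN on $\varnothing$, so Theorem 3 gives the first claim. For a finite-valued language every edge is soft. Hence either Theorem 1 applies, or $M_\Gamma=P$ and Theorem 2 gives an STP on $P$. □

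## 4 Proof preliminaries: definable relations

In Sections 4–6, $\Gamma$ is conservative and $M=M_\Gamma$. Let $\mathcal F$ be the set of functions expressible over $\Gamma$ together with *all* unary functions $D\to\mathbb Q\cup\{\infty\}$, negative values included. Within $\mathcal F$ we may add functions, minimise over variables, and restrict a variable to any subset of $D$. For $f\in\mathcal F$ and $i\ne j$, the *projection* $f_{ij}\in\mathcal F$ is the binary function

$$f_{ij}(a,c)=\min\{f(w): w_i=a,\ w_j=c\}.$$

Call a non-empty relation *definable* if it is the zero set of a non-negative function in $\mathcal F$. The converse of a definable binary relation is definable. So is a non-empty composition of two such relations, by means of the function $\min_s\,[g(r,s)+g'(s,t)]$.

**Lemma 6.**

*(a) A relation is definable if and only if it is the set of minimisers of some $f\in\Gamma^*$ with $\operatorname{dom}f\neq\varnothing$.*

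*(b) Suppose that a binary function $g\in\mathcal F$ satisfies*

$$g(a,c)+g(b,d)<g(a,d)+g(b,c). \tag{2}$$

*Then $a\ne b$, $c\neq d$, and $\{(a,c),(b,d)\}$ is definable. If also $g(a,d)<\infty$, then $\{(a,c),(a,d),(b,d)\}$ is definable.*

*Proof.* **(a)** Given $f$, subtract its minimum. Conversely, take a sum of terms expressing a non-negative function with the given zero set. Replace each $\infty$ in a unary term by a constant so large that every assignment which incurs it has positive cost. Multiply the sum by a common denominator of the unary values, repeating the other terms accordingly, and add constants to make the unary terms non-negative. None of this changes the minimisers. Each unary term is now a sum of $\{0,1\}$-valued functions, so we have an instance over $\Gamma$.

**(b)** If $a=b$ or $c=d$, the two sides of (2) coincide. Restrict $g$ to $\{a,b\}\times\{c,d\}$ and view it as a $2\times2$ matrix. Subtract constants from its rows so that $g(a,c)=g(b,d)=0$; then $g(a,d)+g(b,c)>0$. Adding $t$ to row $a$ and $-t$ to column $c$ keeps these two zeros, and changes $g(a,d)$ and $g(b,c)$ by $t$ and $-t$ respectively. A suitable $t$ makes both entries positive. If $g(a,d)<\infty$, then $t=-g(a,d)$ makes the first zero and the second positive. □

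For $p=(a,b)$ and $q=(c,d)$ in $P$, write $p\sim q$ if $p=q$ or $\{(a,c),(b,d)\}$ is definable. Taking converses and compositions shows that $\sim$ is an equivalence relation, and clearly $p\sim q$ implies $\bar p\sim\bar q$. Thus (2) implies $(a,b)\sim(c,d)$. For $a\ne b$ put

$$I_{ab}=\{(a,a),(a,b),(b,a)\}.$$

**Lemma 7.**

*(a) We have $p\in\overline M$ if and only if $p\sim\bar p$. In particular, $\overline M$ is a union of classes of $\sim$.*

*(b) The graph $G_\Gamma$ has a soft self-loop if and only if some $I_{ab}$ is definable.*

*Proof.* A self-loop at $(a,b)$ is witnessed by a function $f\in\Gamma^*$ with $f(a,b)+f(b,a)<f(a,a)+f(b,b)$. This is (2) with $(c,d)=(b,a)$, so $\{(a,b),(b,a)\}$ is definable. If the loop is soft, we may name $a,b$ so that $f(a,a)<\infty$, and then $I_{ab}$ is definable.

Conversely, if either of these relations is definable, then the function given by Lemma 6(a) witnesses a self-loop. In the case of $I_{ab}$ the loop is soft. □

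## 5 Proof of Theorem 1

By Lemmas 7(b) and 6(a), some $f\in\Gamma^*$ attains its finite minimum $m$ exactly on a relation $I_{ab}$. Choose $\delta>0$ with $f\ge m+\delta$ elsewhere. Given a graph $(V,E)$, put $K=\lfloor |V|/\delta\rfloor+1$ and consider

$$K\sum_{ij\in E}\big(f(x_i,x_j)-m\big)+\big|\{i\in V: x_i\ne b\}\big|.$$

After each copy of $f$ is expanded with fresh auxiliary variables, this is, up to an additive constant, an instance of polynomial size over a fixed finite subset of $\Gamma$.

The constant assignment $a$ costs $|V|$, whereas an assignment that leaves $I_{ab}$ on some edge costs more than $|V|$. Among assignments that respect $I_{ab}$ on every edge, the sets $\{i:x_i=b\}$ are exactly the independent sets. Hence the minimum is $|V|$ minus the size of a maximum independent set. □

## 6 Proof of Theorem 2

Throughout this section $G_\Gamma$ has no soft self-loop, so no $I_{ab}$ is definable.

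### 6.1 Properties of functions in $\mathcal F$

**Lemma 8.** *If $g\in\mathcal F$ satisfies (2) and one of $(a,b)$, $(c,d)$ lies in $\overline M$, then $g(a,d)=g(b,c)=\infty$.*

*Proof.* The two pairs are equivalent, so both lie in $\overline M$. If $g(a,d)<\infty$, then the relations

$$\{(a,c),(a,d),(b,d)\},\qquad \{(c,a),(d,b)\},\qquad \{(a,b),(b,a)\}$$

are definable by Lemmas 6(b) and 7(a). Their composition is $I_{ab}$, a contradiction. For $g(b,c)$, exchange $a$ with $b$ and $c$ with $d$. □

**Lemma 9.** *Let $f\in\mathcal F$ be non-negative and of arity $n\ge2$, and let $t\in D^n$. If $f_{ij}(t_i,t_j)=0$ for all $i\ne j$, then $f(t)=0$.*

*Proof.* We use induction on $n$, the case $n=2$ being trivial. Let $n\ge3$ and suppose that $f(t)>0$. Applying the induction hypothesis after minimising over coordinate $i$ gives a zero of $f$ that differs from $t$ in coordinate $i$ only. Call its label there $s_i$.

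Fix the coordinates $i>3$ to $t_i$. For $i\le3$, restrict coordinate $i$ to $\{t_i,s_i\}$, and write $0$ for $t_i$ and $1$ for $s_i$. We obtain a non-negative ternary function $h\in\mathcal F$ that vanishes at the three unit vectors and has $h(0,0,0)>0$. For a rational $\varepsilon$ with $0<\varepsilon<h(0,0,0)$, the function

$$h(w)+\varepsilon(w_1+w_2+w_3-1)$$

is non-negative and vanishes only at the unit vectors. Each of its binary projections $g$ therefore satisfies

$$g(0,1)=g(1,0)=g(0,0)=0<g(1,1).$$

This gives (2) for the pairs $p_i=(t_i,s_i)$ and $\bar p_j$, for all distinct $i,j\le 3$. Hence $p_1\sim\bar p_2\sim p_3\sim\bar p_1$, and so $p_1\in\overline M$. Now $g(0,0)=0$ contradicts Lemma 8. □

### 6.2 Constructing the swap $\sigma$

By Lemma 7(a), the map $p\mapsto\bar p$ groups the classes of $\sim$ inside $M$ into couples of distinct classes. In each couple, call the members of one class *positive* and the members of the other *negative*. Pairs in $\overline M$ and pairs $(a,a)$ receive no sign.

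Call a triple $(a,b,c)\in D^3$ *marked* if there are a binary $g\in\mathcal F$ and a pair $(u,v)\in\overline M$ such that

$$g(a,u),\ g(b,v),\ g(c,v)<\infty,\qquad g(b,u)=\infty. \tag{3}$$

**Lemma 10.**

*(a) If $(a,b)\in\overline M$, then $(a,b,b)$ is marked.*

*(b) If $(a,b,c)$ is marked, then $(a,b)\in\overline M$ and $c\ne a$.*

*(c) Let $(a,b,c)$ be marked, and let $h\in\mathcal F$ be finite at $(a,a')$, $(b,b')$, $(c,c')$ and infinite at $(a,b')$. Then $(a',b',c')$ is marked.*

*Proof.* **(a)** Take a non-negative $g\in\mathcal F$ with zero set $\{(a,b),(b,a)\}$. Lemma 8 gives $g(b,b)=\infty$, so (3) holds with $(u,v)=(b,a)$.

**(b)** From (3) we get $g(a,u)+g(b,v)<g(a,v)+g(b,u)$, so $(a,b)\sim(u,v)$ and $(a,b)\in\overline M$. Moreover,

$$g(c,u)=\infty. \tag{4}$$

Indeed, otherwise $g(c,u)+g(b,v)<g(c,v)+g(b,u)$ with $g(c,v)$ finite, contrary to Lemma 8. Since $g(a,u)$ is finite, (4) gives $c\ne a$.

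**(c)** With $g$ as in (3), put

$$g'(r,w)=\min_{s\in\{a,b,c\}}\big[h(s,r)+g(s,w)\big].$$

This function is finite at $(a',u)$, $(b',v)$ and $(c',v)$. It is infinite at $(b',u)$, because $h(a,b')$, $g(b,u)$ and $g(c,u)$ are all infinite. □

Define

$$\sigma(a,b,c)=\begin{cases}(b,a,c)&\text{if $(a,b)$ is negative or $(a,b,c)$ is marked,}\\ (a,b,c)&\text{otherwise.}\end{cases}$$

By Lemma 10(b), the first two entries of $\sigma(a,b,c)$ never form a negative pair.

**Theorem 11.** *The map $\sigma$ is a multimorphism of every $f\in\mathcal F$.*

*Proof.* Let $x,y,z\in\operatorname{dom}f$ and write $\sigma(x,y,z)=(x',y',z)$. We must show that

$$f(x')+f(y')\le f(x)+f(y). \tag{5}$$

This is trivial for unary $f$, so let the arity be at least two.

**Step 1: subtracting unary terms.** Minimise $\sum_w\lambda(w)f(w)$ over non-negative weights $\lambda$ on $\operatorname{dom}f$, subject to

$$\sum_{w:\,w_i=e}\lambda(w)=[x_i=e]+[y_i=e]\qquad\text{for all coordinates $i$ and all $e\in D$.} \tag{6}$$

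Here $[\cdot]$ is $1$ for a true statement and $0$ for a false one. Putting unit weights on $x$ and $y$ is feasible, and every feasible solution has total weight $2$, so there is an optimal $\lambda$. By duality there are functions $\ell_i:D\to\mathbb Q$ such that

$$h(w)=f(w)-\sum_i\ell_i(w_i)$$

is non-negative and vanishes on the support of $\lambda$. Note that $h\in\mathcal F$.

Since $(x'_i,y'_i)$ is a permutation of $(x_i,y_i)$ for every $i$, inequality (5) for $f$ is equivalent to (5) for $h$. We prove the stronger claim $h(x')=h(y')=0$.

**Step 2: two coordinates.** Fix $i\ne j$ and put

$$g=h_{ij},\qquad (a,b)=(x'_i,y'_i),\qquad (c,d)=(x'_j,y'_j).$$

By Lemma 9 it suffices to show that $g(a,c)=g(b,d)=0$. Suppose that this fails.

The marginal of $\lambda$ on coordinates $i,j$ is supported on zeros of $g$ within $\{a,b\}\times\{c,d\}$. By (6), it gives equal weights to $(a,c)$ and $(b,d)$, and equal weights to $(a,d)$ and $(b,c)$; this is also true when $a=b$ or $c=d$. The first two weights must be zero, so the last two are positive, and

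$$g(a,d)+g(b,c)=0<g(a,c)+g(b,d).$$

Thus $(a,b)\sim(d,c)$. The pair $(a,b)$ is not negative and the pair $(d,c)$ is not positive, so both lie in $\overline M$. Lemma 8 now gives $g(a,c)=g(b,d)=\infty$.

However, $g$ is finite at $(x_i,x_j)$, $(y_i,y_j)$ and $(z_i,z_j)$. So $\sigma$ swapped at exactly one of the two coordinates, and by symmetry we may assume that this is $i$. Then $g(x_i,y_j)=g(b,d)=\infty$. The pair $(x_i,y_i)$ lies in $\overline M$, so the swap took place because $(x_i,y_i,z_i)$ is marked. By Lemma 10(c), $(x_j,y_j,z_j)$ is marked too. Hence $\sigma$ swapped at $j$ as well, a contradiction. □

### 6.3 Constructing the STP and the MJN

Define $\langle\sqcap,\sqcup\rangle$ by

$$\sigma(a,b,a)=(a\sqcap b,\ a\sqcup b,\ a).$$

It is conservative, and it is a multimorphism of $\Gamma$ by (5) with $z=x$. No triple $(a,b,a)$ is marked, so $\langle\sqcap,\sqcup\rangle$ reverses the negative pairs and fixes all others. It is therefore commutative on $M$ and is the identity on $\overline M$.

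Define $\langle\mathtt{Mj}_1,\mathtt{Mj}_2,\mathtt{Mn}_3\rangle$ in two steps. First apply $\sigma$ to positions $1,2,3$ of the triple. Then apply $\sigma$ to positions $2,3,1$, in this order, writing the results back to those positions. Each step is a conservative multimorphism of $\Gamma$, and hence so is their composition.

Let $(a,b)\in\overline M$. By Lemma 10(a,b), $\sigma$ sends $(a,b,b)$ to $(b,a,b)$, and it fixes $(b,a,b)$ and $(b,b,a)$. So the first step moves the minority entry from position 1 to position 2 if it is in position 1, and the second moves it from position 2 to position 3 if it is in position 2. The output is always $(b,b,a)$. This proves Theorem 2. □

## 7 Proof of Theorem 3

We may assume that $\Gamma$ is finite. Let $k\ge3$ be an upper bound on the arities of its functions.

### 7.1 The algorithm

Consider an instance with variable set $V$ and terms $f_t$, and regard $f_t$ as a function on $D^{S_t}$, where $S_t$ is the set of its variables. The Sherali–Adams relaxation has a probability distribution $\lambda_S$ on $D^S$ for each $S\subseteq V$ with $1\le|S|\le k$. Its constraints are:

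- $\lambda_S$ is the marginal of $\lambda_{S'}$ whenever $S\subseteq S'$;
- $\lambda_{S_t}$ is supported on $\operatorname{dom}f_t$ for every term $t$.

The objective is to minimise $\mathrm{val}(\lambda)=\sum_t\mathbb E_{w\sim\lambda_{S_t}}f_t(w)$. This is a linear program of polynomial size. An assignment $x$ of finite cost gives a feasible solution $\delta_x$, consisting of point masses, whose value is $\mathrm{Cost}(x)$. In particular, if the program is infeasible, then every assignment has infinite cost.

We show below that otherwise the optimum of the program equals that of the instance. An optimal assignment can then be found by fixing the variables one at a time while keeping the optimum unchanged. The unary constraints that fix variables satisfy (1) for every conservative map, so the same result applies after they are added.

### 7.2 Correctness of the algorithm

The construction in the next lemma follows [13] and [9, Section 7.1].

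**Lemma 12.** *Some composition of $\sqcap$, $\sqcup$ and $\mathtt{Mj}_1$ is a majority operation.*

*Proof.* Put

$$\nu(x,y,z)=\big((x\sqcap y)\sqcup(y\sqcap z)\big)\sqcup(z\sqcap x),$$

$$\mu(x,y,z)=\mathtt{Mj}_1\big(\nu(x,y,z),\ \nu(y,z,x),\ \nu(z,x,y)\big).$$

All of these operations are idempotent. Consider arguments from a two-element set $\{a,b\}$.

If $\sqcap$ is commutative on this set, then $\sqcap,\sqcup$ are the minimum and maximum for one of its two orders. So $\nu$ returns the majority element, and hence so does $\mu$.

Otherwise $(a,b)\in\overline M$, and $\sqcap$, $\sqcup$ and therefore $\nu$ are projections on $\{a,b\}$. Then $\mathtt{Mj}_1$ receives a cyclic shift of $(x,y,z)$ and returns its majority element. □

The next lemma is the classical extension property of majority operations [5, 8].

**Lemma 13.** *For $S\subseteq V$ with $1\le|S|\le k$, let $R_S\subseteq D^S$ be non-empty and closed under a fixed majority operation $\mu$. Suppose that $R_S$ is the projection of $R_{S'}$ whenever $S\subseteq S'$. Then some $x\in D^V$ satisfies $x|_S\in R_S$ for all $S$.*

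*Proof.* Call $x\in D^U$ *good* if $x|_S\in R_S$ for all $S\subseteq U$ with $1\le |S|\le k$. We show by induction on $|U|$ that a good $x$ has a good extension to $U\cup\{v\}$ for every $v\notin U$. For $|U|\le2$, this follows from the hypotheses because $k\ge3$.

Otherwise, choose distinct $u_1,u_2,u_3\in U$. For $r=1,2,3$, the restriction of $x$ to $U\setminus\{u_r\}$ has a good extension that gives $v$ some label $d_r$. Extend $x$ by the label $\mu(d_1,d_2,d_3)$.

Let $v\in S\subseteq U\cup\{v\}$ with $|S|\le k$. By the projection property, some $w^r\in R_S$ agrees with the $r$-th extension on $S\setminus\{u_r\}$. At each $u\in S\setminus\{v\}$, at least two of $w^1,w^2,w^3$ have the label $x_u$. So the extended $x$ restricts on $S$ to $\mu(w^1,w^2,w^3)$, which lies in $R_S$. □

Suppose that the program is feasible. By averaging, choose an optimal $\lambda$ whose support contains the support of every optimal solution. Let $R_S$ be the support of $\lambda_S$.

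Let $\langle F_1,\dots,F_m\rangle$ be either of the two multimorphisms. Define $\lambda'_S$ as the distribution of $F_r(w^1,\dots,w^m)$, where $w^1,\dots,w^m$ are drawn from $\lambda_S$, the index $r$ is uniform in $\{1,\dots,m\}$, and all choices are independent. The marginal constraints hold for $\lambda'$ because each $F_r$ acts coordinatewise. By (1), $\lambda'_{S_t}$ is supported on $\operatorname{dom}f_t$ and $\mathrm{val}(\lambda')\le\mathrm{val}(\lambda)$. So $\lambda'$ is optimal, and its support lies in that of $\lambda$. This means that every $R_S$ is closed under every $F_r$.

Lemmas 12 and 13 now give an assignment $x$ with $\lambda_S(x|_S)>0$ for all $S$. For small $\varepsilon>0$ we can therefore write $\lambda=\varepsilon\delta_x+(1-\varepsilon)\lambda''$ with $\lambda''$ feasible. Then

$$\mathrm{val}(\lambda)=\varepsilon\,\mathrm{Cost}(x)+(1-\varepsilon)\,\mathrm{val}(\lambda'')\ \ge\ \varepsilon\,\mathrm{Cost}(x)+(1-\varepsilon)\,\mathrm{val}(\lambda).$$

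Hence $\mathrm{Cost}(x)\le\mathrm{val}(\lambda)$, and the two optima are equal. This proves Theorem 3. □
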